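\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\caL}{\mathcal L}

\title{Self-duality of the ASEP$(q,j)$\\ from a product generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the self-duality of the ASEP$(q,j)$, found by Carinci, Giardin\`a, Redig and Sasamoto by means of $U_q(\mathfrak{sl}_2)$. Suitably weighted, the duality function has a generating function with one linear factor per particle. A jump changes only one factor, and self-duality reduces to a single cancellation, which does not involve $j$. We treat both the finite and the infinite lattice. We also show that the second duality function of the original statement needs a change of sign when $j\ge1$, and we prove the corrected statement.
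\end{abstract}

\section{Introduction}

\subsection{Motivation}

The ASEP$(q,j)$ is an asymmetric exclusion process with room for $2j$ particles on each site. It was introduced in \cite{CGRS}, whose main result (Theorem 3.2 and Corollary 3.1 there; we follow the arXiv version throughout) is that the process is \emph{self-dual}. This extends the duality of Sch\"utz \cite{Schutz} for $j=1/2$, and it gives access to exponential moments of the current.

The result is an identity between explicit finite matrices, and no algebra is needed to state it. \emph{Our purpose is to prove it directly from the jump rates, with almost no computation.}

\subsection{Previous proofs of self-duality}

We know of the following approaches.
\begin{itemize}
\item[a)] \emph{Quantum groups.} The proof in \cite[Sections 4--7]{CGRS} builds a Hamiltonian from the co-product of the Casimir element of $U_q(\mathfrak{sl}_2)$. It then factorizes $q$-exponentials of the symmetries, computes their matrix elements, and identifies the generator through a ground state transformation. Kuan \cite{K1} extends this scheme to several species. Groenevelt and Wagenaar \cite{GW} obtain triangular dualities as limits of $q$-Racah dualities, which they prove by representation theory.
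\item[b)] \emph{Fusion.} Kuan \cite{K2} recovers the duality function from the case $j=1/2$ by a Rogers--Pitman intertwining. This takes the duality of Sch\"utz as an input, and by itself it yields duality only for special initial conditions.
\item[c)] \emph{Direct computation in special cases.} Borodin, Corwin and Sasamoto \cite{BCS} verify the case $j=1/2$ from the dynamics. For general $j$, Corwin, Shen and Tsai \cite{CST} verify the G\"artner transform, which corresponds to one dual particle.
\item[d)] \emph{Generating functions.} Redig and Sau \cite{RS} prove dualities of \emph{symmetric} processes by passing to generating functions in the dual variable. This is the method closest to ours. Their duality functions are products of single-site functions, which those of the ASEP$(q,j)$ are not.
\end{itemize}

\subsection{Informal description of the results}

List the particles of a configuration $\eta$ from right to left, at positions $x_1\ge x_2\ge\cdots$. Attach a variable $z_i$ to each site and form
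\begin{equation}\label{Gintro}
G(\eta,z)=\prod_{r}\bigl(1+q^{2r-1}z_{x_r}\bigr).
\end{equation}
We show that the matrix $S$ of coefficients of these polynomials commutes with the generator. Dividing $S$ by a reversible measure gives the duality function of \cite{CGRS}, up to a conserved factor. The proof uses no quantum group, Hamiltonian or $q$-exponential, no induction on the number of sites or of dual particles, and no earlier duality. The only $q$-series fact it needs is the finite $q$-binomial theorem.

The theorem in \cite{CGRS} contains a second duality function. As printed, that function is \emph{not} a self-duality function when $j\ge1$. We give a counterexample, correct one sign, and prove both the corrected statement for all $j$ and the printed statement for $j=1/2$.

\subsection{From the product formula to self-duality}

The argument has three steps.
\begin{enumerate}
\item[i)] (\emph{Expansion}): The $q$-binomial theorem gives the coefficients $S$ of \eqref{Gintro} (Sect.~\ref{sec:G}).
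\item[ii)] (\emph{Symmetry}): Applying the generator to $\eta$, or to the monomials in $z$, multiplies $G$ by the same factor (Sect.~\ref{sec:sym}).
\item[iii)] (\emph{Self-duality}): Detailed balance turns the symmetry $S$ into a duality function (Sect.~\ref{sec:first}).
\end{enumerate}
Step i) is classical, and step iii) is the principle of \cite{GKRV} that is also used in \cite{CGRS}. Our contribution is step ii), which replaces the whole algebraic construction.

\subsection{Organization of the paper}

Section \ref{sec:general} recalls how a symmetry produces a duality function. Section \ref{sec:process} defines the process and states the results. Section \ref{sec:core} constructs the symmetry, and Section \ref{sec:proofs} deduces the results from it.

\section{Symmetries and self-duality}\label{sec:general}

\begin{definition}[Self-duality]
A Markov process is self-dual with self-duality function $D$ if, for all initial states $\eta,\xi$ and all $t\ge0$,
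\begin{equation}\label{dual}
\E_\eta D(\eta(t),\xi)=\E_\xi D(\eta,\xi(t)),
\end{equation}
where $\eta(t)$ and $\xi(t)$ are copies of the process started from $\eta$ and $\xi$.
\end{definition}

\begin{lemma}[\cite{GKRV}]\label{lem:general}
Let $\caL$ be a Markov generator on a finite set, in detailed balance with a measure $\mu>0$. If $\caL S=S\caL$, then $S(\eta,\xi)/\mu(\xi)$ is a self-duality function.
\end{lemma}

\begin{proof}
The matrix $P_t=e^{t\caL}$ commutes with $S$ and is in detailed balance with $\mu$. Hence
\[
\sum_\zeta P_t(\eta,\zeta)\frac{S(\zeta,\xi)}{\mu(\xi)}
=\sum_\zeta S(\eta,\zeta)\frac{P_t(\zeta,\xi)}{\mu(\xi)}
=\sum_\zeta P_t(\xi,\zeta)\frac{S(\eta,\zeta)}{\mu(\zeta)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:cons}
If the numbers of particles $|\eta|$ and $|\xi|$ are conserved, then \eqref{dual} is preserved when $D$ is multiplied by any function of $(|\eta|,|\xi|)$.
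\end{remark}

\section{The ASEP$(q,j)$ and its duality functions}\label{sec:process}

\noindent\textsc{Notation.}
Fix $q\in(0,1)$ and $j\in\{\frac12,1,\frac32,\dots\}$. We write
\[
[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\binom nk_q=\prod_{r=1}^{k}\frac{[n-r+1]_q}{[r]_q},
\]
so that $\binom nk_q=0$ for $0\le n<k$. For a configuration $\eta$, put $|\eta|=\sum_k\eta_k$ and $N_i(\eta)=\sum_{k\ge i}\eta_k$. Moving one particle from $i$ to $k$ gives the configuration $\eta^{i,k}$.

\subsection{Process definition}

\begin{definition}[ASEP$(q,j)$, \cite{CGRS}]
The process on $\{1,\dots,L\}$ with closed boundaries has state space $\{0,\dots,2j\}^L$ and generator $\caL=\sum_{i=1}^{L-1}\caL_{i,i+1}$, where
\begin{align*}
\caL_{i,i+1}f(\eta)={}&c^+(\eta_i,\eta_{i+1})\bigl(f(\eta^{i,i+1})-f(\eta)\bigr)\\
&+c^-(\eta_i,\eta_{i+1})\bigl(f(\eta^{i+1,i})-f(\eta)\bigr),
\end{align*}
\[
c^+(a,b)=q^{a-b-2j-1}[a]_q[2j-b]_q,\qquad
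c^-(a,b)=q^{a-b+2j+1}[2j-a]_q[b]_q .
\]
The process on $\Z$ has the same rates on every bond.
\end{definition}

With $\kappa=(q-q^{-1})^{-2}$, the definition of $[n]_q$ gives
\begin{equation}\label{rates}
\begin{aligned}
c^+(a,b)&=\kappa\,q^{-1}\,(q^{2a}-1)(q^{-2b}-q^{-4j}),\\
c^-(a,b)&=\kappa\,q\,(q^{2a}-q^{4j})(q^{-2b}-1).
\end{aligned}
\end{equation}

\subsection{Self-duality properties}

Define
\begin{align}
D(\eta,\xi)&=\prod_i\frac{\binom{\eta_i}{\xi_i}_q}{\binom{2j}{\xi_i}_q}\;
q^{(\eta_i-\xi_i)\left[2\sum_{k<i}\xi_k+\xi_i\right]+4ji\xi_i},\label{D}\\
D'_\pm(\eta,\xi)&=\prod_i\frac{\binom{\eta_i}{\xi_i}_q}{\binom{2j}{\xi_i}_q}\;
q^{(\eta_i-\xi_i)\left[2\sum_{k<i}\eta_k\pm\eta_i\right]+4ji\xi_i}.\label{Dprime}
\end{align}
These functions vanish unless $\xi_i\le\eta_i$ for all $i$. The two functions printed in \cite{CGRS} are $D$ and $D'_-$.

\begin{theorem}[Finite lattice]\label{main}
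Consider the ASEP$(q,j)$ on $\{1,\dots,L\}$, $L\ge2$, with closed boundaries.
\begin{itemize}
\item[a)] $D$ is a self-duality function.
\item[b)] $D'_+$ is a self-duality function.
\item[c)] $D'_-$ is a self-duality function if and only if $j=1/2$.
\end{itemize}
\end{theorem}

On $\Z$, the products run over all sites and the inner sums over all $k<i$. The total exponent of $q$ is finite only if $|\xi|<\infty$, and in \eqref{Dprime} only if $|\eta|<\infty$ as well. In \eqref{D} we allow any $\eta$, with the convention $q^{+\infty}=0$.

\begin{corollary}[Infinite lattice]\label{cor}
For the ASEP$(q,j)$ on $\Z$, relation \eqref{dual} holds for $D$ whenever $|\xi|<\infty$. If also $|\eta|<\infty$, it holds for $D'_+$, and for $D'_-$ when $j=1/2$.
\end{corollary}

\section{A generating function and the associated symmetry}\label{sec:core}

\subsection{The generating function}\label{sec:G}

Grouping the factors of \eqref{Gintro} by site gives
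\begin{equation}\label{G}
G(\eta,z)=\prod_{i=1}^L g_i(z_i),\qquad
g_i(x)=\prod_{r=N_{i+1}(\eta)+1}^{N_i(\eta)}\bigl(1+q^{2r-1}x\bigr).
\end{equation}
The finite $q$-binomial theorem states that
\[
\prod_{r=1}^a(1+q^{2r-1}x)=\sum_{k=0}^a\binom ak_q q^{ak}x^k ;
\]
it follows by induction on $a$ from $[a+1]_q=q^{-k}[a+1-k]_q+q^{a+1-k}[k]_q$. Applying it at each site, and writing $z^\xi=\prod_i z_i^{\xi_i}$, we get
\begin{equation}\label{S}
G(\eta,z)=\sum_\xi S(\eta,\xi)\,z^\xi,\qquad
S(\eta,\xi)=\prod_{i=1}^L\binom{\eta_i}{\xi_i}_q\,q^{\xi_i(\eta_i+2N_{i+1}(\eta))}.
\end{equation}

\subsection{The symmetry}\label{sec:sym}

\begin{proposition}\label{prop}
$\caL_{i,i+1}S=S\caL_{i,i+1}$ for every $1\le i<L$.
\end{proposition}

\begin{proof}
Fix $\eta$ and $z\in(0,\infty)^L$. Write $G=G(\eta,z)$, $n=N_{i+1}(\eta)$ and
\begin{gather*}
A=q^{2\eta_i},\qquad B=q^{-2\eta_{i+1}},\\
u=q^{2n+1}z_i,\qquad v=q^{2n-1}z_{i+1},\qquad \delta=q^{2n}(z_{i+1}-z_i).
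\end{gather*}
We compare the generating functions of row $\eta$ of the two matrices. Both are expressed through
\[
\Phi_{u,v}(X,Y)=\frac{(X-1)(Y-q^{-4j})}{u}-\frac{(X-q^{4j})(Y-1)}{v}.
\]

\emph{The generator acting on $\eta$.} A jump to the right moves the factor $r=n+1$ of \eqref{G} from site $i$ to site $i+1$, and a jump to the left moves the factor $r=n$ from $i+1$ to $i$. The relative increments of $G$ are therefore $q\delta/(1+u)$ and $-q^{-1}\delta/(1+v)$. By \eqref{rates}, in which forbidden jumps have rate zero,
\begin{equation}\label{left}
\sum_\xi(\caL_{i,i+1}S)(\eta,\xi)\,z^\xi=\kappa\delta\,G\;\Phi_{1+u,1+v}(A,B).
\end{equation}

\emph{The generator acting on monomials.} Under the same two jumps of $\xi$, the relative increments of $z^\xi$ are $z_{i+1}/z_i-1=q\delta/u$ and $z_i/z_{i+1}-1=-q^{-1}\delta/v$. So $\caL_{i,i+1}$ sends the function $\xi\mapsto z^\xi$ to
\[
\xi\mapsto\kappa\delta\,z^\xi\,\Phi_{u,v}(q^{2\xi_i},q^{-2\xi_{i+1}}).
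\]
We sum this against $S(\eta,\xi)$. By \eqref{G} and \eqref{S}, the weights $S(\eta,\xi)z^\xi/G$ form a product probability measure in $\xi$. Under it, $q^{2\xi_i}$ and $q^{-2\xi_{i+1}}$ are independent, and their means are the telescoping products
\[
U=\frac{g_i(q^2z_i)}{g_i(z_i)}=\frac{1+Au}{1+u},\qquad
V=\frac{g_{i+1}(q^{-2}z_{i+1})}{g_{i+1}(z_{i+1})}=\frac{1+Bv}{1+v}.
\]
Since $\Phi_{u,v}$ is affine in each argument,
\begin{equation}\label{right}
\sum_\xi(S\caL_{i,i+1})(\eta,\xi)\,z^\xi=\kappa\delta\,G\;\Phi_{u,v}(U,V).
\end{equation}

\emph{Comparison.} The formulas for $U$ and $V$ give
\[
\frac{A-1}{1+u}=\frac{U-1}{u}=A-U,\qquad
\frac{B-1}{1+v}=\frac{V-1}{v}=B-V .
\]
Hence
\begin{align*}
\Phi_{1+u,1+v}(A,B)&=(A-U)(B-q^{-4j})-(A-q^{4j})(B-V),\\
\Phi_{u,v}(U,V)&=(A-U)(V-q^{-4j})-(U-q^{4j})(B-V),
\end{align*}
and the difference is $(A-U)(B-V)-(A-U)(B-V)=0$. The polynomials \eqref{left} and \eqref{right} thus agree on $(0,\infty)^L$, so they have the same coefficients.
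\end{proof}

\begin{remark}[The role of $j$]
The constants $q^{4j}$ and $q^{-4j}$ cancel separately, whatever their values. Replacing them by $q^{2m_i}$ and $q^{-2m_{i+1}}$ shows that the same formula \eqref{S} gives a symmetry of the process with site-dependent capacities $m_i$ considered in \cite{K2,GW}.
\end{remark}

\begin{remark}[Thinning]
If all $z_i$ equal $\theta>0$, then $G$ depends on $\eta$ only through $|\eta|$. Proposition \ref{prop} then says that the dynamics commutes with a random thinning: keep the $r$-th particle from the right with odds $\theta q^{2r-1}$, independently for each $r$. This picture has precedents. Thinnings are linked to dualities in \cite{SL}, geometric odds on ordered labels appear in the couplings of \cite{BS}, and the preservation of $q$-exchangeable measures by the multi-species process is proved in \cite{K2}. None of these results is used here.
\end{remark}

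\section{Proofs of the self-duality results}\label{sec:proofs}

\subsection{The first duality function}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{main} a)]
Let $\mu(\xi)=\prod_i\binom{2j}{\xi_i}_q\,q^{-4ji\xi_i}$. If $a=\xi_i>0$ and $b=\xi_{i+1}<2j$, then
\[
\frac{\mu(\xi^{i,i+1})}{\mu(\xi)}
=q^{-4j}\frac{[a]_q[2j-b]_q}{[2j-a+1]_q[b+1]_q}
=\frac{c^+(a,b)}{c^-(a-1,b+1)},
\]
which is detailed balance. By Proposition \ref{prop} and Lemma \ref{lem:general}, $S(\eta,\xi)/\mu(\xi)$ is a self-duality function. Exchanging the order of summation gives
\begin{equation}\label{swap}
\sum_i\eta_i\Bigl[2\sum_{k<i}\xi_k+\xi_i\Bigr]=\sum_i\xi_i\bigl(\eta_i+2N_{i+1}(\eta)\bigr),
\end{equation}
while $\sum_i\xi_i\bigl[2\sum_{k<i}\xi_k+\xi_i\bigr]=|\xi|^2$. Therefore
\begin{equation}\label{DS}
D(\eta,\xi)=q^{-|\xi|^2}\,\frac{S(\eta,\xi)}{\mu(\xi)},
\end{equation}
and Remark \ref{rem:cons} finishes the proof.
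\end{proof}

\subsection{The second duality function}

\begin{proof}[Proof of Theorem \ref{main} b) and c)]
Put $\zeta=\eta-\xi$. The total exponents of $q$ in $D'_+$ and in $D$ differ by $\sum_i\zeta_i[2\sum_{k<i}\zeta_k+\zeta_i]=(\sum_i\zeta_i)^2$, so
\begin{equation}\label{Dplus}
D'_+=q^{(|\eta|-|\xi|)^2}D .
\end{equation}
If $j=1/2$ and $\xi_i\le\eta_i$, then $\zeta_i\eta_i=\zeta_i$, so
\begin{equation}\label{Dminus}
D'_-=q^{-2(|\eta|-|\xi|)}D'_+\qquad(j=1/2).
\end{equation}
Remark \ref{rem:cons} now gives b) and the ``if'' part of c).

Let $j\ge1$. The empty configuration is absorbing, so self-duality would force $\caL f=0$ for the function
\[
f(\eta)=D'_-(\eta,0)=q^{|\eta|^2-2\sum_i\eta_i^2}.
\]
From $\eta=(2,0,\dots,0)$ the only possible jump leads to $(1,1,0,\dots,0)$. Hence $\caL f(\eta)=c^+(2,0)(1-q^{-4})\ne0$.
\end{proof}

\begin{remark}
The discrepancy comes from a sign in the proof of \cite[Lemma 7.3]{CGRS}, where the factor $q^{\ell_i(1+j-\xi_i)}$ should read $q^{-\ell_i(1+j-\xi_i)}$. With this change, the computation there also leads to $D'_+$.
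\end{remark}

\subsection{The infinite lattice}

\begin{proof}[Proof of Corollary \ref{cor}]
Identities \eqref{Dplus} and \eqref{Dminus} hold for finite configurations on $\Z$, so it suffices to treat $D$. For $|\xi|<\infty$, \eqref{swap} still holds, possibly with both sides infinite. Thus
\begin{equation}\label{bound}
D(\eta,\xi)=q^{-|\xi|^2}\prod_{i:\,\xi_i>0}\frac{\binom{\eta_i}{\xi_i}_q}{\binom{2j}{\xi_i}_q}\,
q^{\xi_i(\eta_i+2N_{i+1}(\eta)+4ji)}
\;\le\;q^{-|\xi|^2+4j\sum_i i\xi_i}.
\end{equation}

We use the standard graphical construction. Each bond carries an independent Poisson clock of rate $R=\max(c^++c^-)$, and a ring triggers a jump to the right or left with probability $c^+/R$ or $c^-/R$. Fix $t$. Almost surely, the bonds that do not ring during $[0,t]$ cut $\Z$ into finite blocks, each of which evolves on its own and conserves its particles.

Let $\eta^n(t)$ and $\xi^n(t)$ be the processes that use only the clocks inside $[-n,n]$, where this interval contains the support of $\xi$. By \eqref{bound}, shifting the site labels and including the frozen particles outside $[-n,n]$ only multiply $D$ by conserved factors. Theorem \ref{main} a) therefore gives
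\begin{equation}\label{box}
\E\,D(\eta^n(t),\xi)=\E\,D(\eta,\xi^n(t)).
\end{equation}
Once $[-n,n]$ contains the block of a site $i$, we have $\eta^n_i(t)=\eta_i(t)$ and $N_{i+1}(\eta^n(t))=N_{i+1}(\eta(t))$. Likewise $\xi^n(t)=\xi(t)$ for large $n$. So the two integrands in \eqref{box} converge almost surely to those in \eqref{dual}.

The left integrands are uniformly bounded, by \eqref{bound}. On the right, each jump changes $\sum_i i\xi^n_i$ by $\pm1$, and the number of jumps up to time $t$ is stochastically dominated by a Poisson variable of mean $2R|\xi|t$. By \eqref{bound}, the right integrands are then bounded in $L^2$, uniformly in $n$. We may thus let $n\to\infty$ in \eqref{box}, which gives \eqref{dual}.
\end{proof}

\end{document}
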